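\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Og}{\Omega}
\newcommand{\kg}{\kappa}
\newcommand{\eg}{\varepsilon}
\newcommand{\ccA}{\mathcal{A}}
\newcommand{\ccR}{\mathcal{R}}

\begin{document}

\begin{center}
{\LARGE\em The Exact Threshold for the Existence of Strong Solutions to Strongly Coupled Elliptic Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, in every dimension $n\ge3$, how strong the cross diffusion in an elliptic system $-\Div(A(x,u)Du)=\hat f$ can be before strong solutions cease to exist. For symmetric $m\times m$ matrices $A$ the answer is an explicit critical ratio $\Lambda_n$ of the eigenvalue bounds, with $\Lambda_3\approx19.13$. Below it, strong solutions exist for any number of equations, with no a priori VMO or boundedness assumption, and every weak solution is strong. This part extends to nonsymmetric, degenerate and singular systems. Above it, there are smooth symmetric systems $\Div(A(u)Du)=0$ whose Dirichlet problem in a ball, with polynomial data, has no bounded weak solution at all.
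\end{abstract}

\section{Introduction}

Let $\Og\subset\RR^n$, $n\ge3$, be a smooth bounded domain. We study the system of $m$ equations
\begin{equation}\label{e1}
\left\{\begin{array}{ll}-\Div(A(x,u)Du)=\hat f(x,u,Du)&\mbox{in }\Og,\\ u=\varphi&\mbox{on }\partial\Og.\end{array}\right.
\end{equation}
Here $A(x,u)$ is an $m\times m$ matrix, which multiplies the $m\times n$ matrix $Du$ from the left. It mixes the components of $u$ but treats all space directions alike. This is the form of the stationary equations for cross diffusion in an isotropic medium, as in population dynamics and in multicomponent mixtures.

A {\em strong solution} is a solution $u\in C(\bar\Og)\cap W^{1,2}(\Og)$ with $Du\in L^\infty_{loc}(\Og)$ and $D^2u\in L^2_{loc}(\Og)$. This is the class in which solutions are constructed in \cite{Le}.

If $m=1$ or $n=2$, uniform ellipticity gives a priori H\"older estimates, by the theorems of De Giorgi--Nash and of Morrey, and these lead to strong solutions. Otherwise the general theory only gives partial regularity of weak solutions; see \cite{Gia}, and \cite{BRZ} for parabolic systems with an entropy. Le \cite{LeJFA,Le} proposed to construct one strong solution directly, without proving that all weak solutions are regular. His results rest on two main hypotheses. The first is a spectral gap condition on the ratio $C_*$ of the upper and lower ellipticity bounds of $A(x,u)$ at each point:
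\begin{description}
\item[SG)] $C_*<n/(n-2)$.
\end{description}
The second is that $u$, or a suitable function of $u$, has uniformly small mean oscillation on small balls, for all strong solutions of a family of systems. This is an assumption on the unknown, and it has to be verified model by model. One would like to know when strong solutions exist {\em without} it.

The best general criterion known to us is due to Koshelev \cite{Ko}. He considers symmetric coefficient tensors that may mix space directions as well as components, with eigenvalues in $[1,\Lambda]$. Weak solutions are then H\"older continuous if
\begin{equation}\label{kosh}
\frac{\Lambda-1}{\Lambda+1}\sqrt{1+\frac{(n-2)^2}{n-1}}<1,
\end{equation}
and this is optimal in that larger class. The examples proving optimality, like those of De Giorgi \cite{DG} and Giusti--Miranda \cite{GM}, are not of the form \eqref{e1}. In fact, a weak solution of $\Div(A(u)Du)=0$ that is homogeneous of degree zero is constant: its flux is tangent to spheres, so one can test with $\eta(|x|)u$. Moreover, the presence of a singular weak solution does not exclude that the same problem also has a strong one.

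We find the exact threshold for \eqref{e1}.
\begin{itemize}
\item Below the threshold strong solutions exist with no assumption on the unknown. The threshold is strictly larger than \eqref{kosh} in every dimension, and its distance from $1$ is of order $n^{-1/4}$ instead of $n^{-1/2}$.
\item Above the threshold existence itself fails, already for $\hat f=0$ and smooth symmetric $A=A(u)$. Hence no method can produce strong solutions there from the ellipticity bounds alone.
\end{itemize}

We write $|\cdot|$ for Euclidean norms of vectors and matrices, and $\|\cdot\|$ for the operator norm of a matrix. Throughout, $\varphi\in C^2(\bar\Og)$. The structural conditions are as follows.
\begin{description}
\item[G)] $A\in C^1(\bar\Og\times\RR^m)$, and there are $\kg\in(0,1)$ and a $C^2$ diffeomorphism $P$ of $\RR^m$ onto itself such that
\[\|A(x,u)P_u(u)^{-1}-I\|\le\kg\quad\mbox{for all }x,u.\]
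\item[F)] $\hat f$ is continuous and $|\hat f(x,u,\zeta)|\le C_0(1+|P(u)|+|P_u(u)\zeta|)$.
\item[S)] There are $c_1,c_2\ge0$ with $c_1+c_2/\lambda_1<1-\kg$, where $\lambda_1$ is the first Dirichlet eigenvalue of $\Og$, such that
\[\langle\hat f(x,u,\zeta),P(u)\rangle\le c_1|P_u(u)\zeta|^2+c_2|P(u)|^2+C_0.\]
\end{description}
A symmetric $A$ with eigenvalues in $[1,\Lambda]$ satisfies G) with $P(u)=\frac{1+\Lambda}2u$ and $\kg=\frac{\Lambda-1}{\Lambda+1}$. Nonlinear maps $P$ allow $A$ to be degenerate or singular as $|u|\to\infty$. Every bounded continuous $\hat f$ satisfies F) and S). By a {\em weak solution} we mean a function $u$ such that $P(u)-P(\varphi)\in W^{1,2}_0(\Og)$ and \eqref{e1} holds in distributions, with $Du=P_u(u)^{-1}D(P(u))$.

Section \ref{res} states the results. Section \ref{ineq} proves a weighted inequality in which radial and angular derivatives carry different weights. Section \ref{tech} deduces the sharp theorem for linear systems with measurable coefficients, and Section \ref{proofs} proves the main results. The computation of the critical constant and an algebraic lemma are in Section \ref{app}.

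\section{Preliminaries and Main Results}\label{res}

Put $d=n-2$ and $\sigma=(n-2)/\sqrt{n-1}$, and define
\begin{equation}\label{kn}
\kg_n=\min_{z\ge0}\frac{\sqrt{(1+z)^2+\sigma^2z}}{1+\sqrt{z(z+\sigma^2)}}\quad(n=3,4),\qquad
\kg_n=\frac{\sqrt{1+2\sigma}}{1+\sigma}\quad(n\ge5).
\end{equation}
The corresponding eigenvalue ratio is $\Lambda_n=(1+\kg_n)/(1-\kg_n)$. We denote by $B_R$ a ball of radius $R$; $B_1$ is centered at the origin.

\begin{theorem}\label{exist}
Assume G) with $\kg<\kg_n$, and F). Then every weak solution of \eqref{e1} is a strong solution and belongs to $C^1(\bar\Og)$. If S) also holds, then \eqref{e1} has a strong solution.
\end{theorem}

For smooth data these solutions are smooth in $\bar\Og$, by Schauder theory. Our second result shows that $\kg_n$ cannot be increased.

\begin{theorem}\label{nonexist}
Let $n\ge3$ and $\kg_n<\kg<1$. There are an integer $m$, a $C^\infty$ symmetric matrix $A(u)$ with $\|A(u)-I\|\le\kg$ on $\RR^m$, and a polynomial map $\varphi$, such that
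\begin{equation}\label{hom}
\Div(A(u)Du)=0\ \mbox{ in }B_1,\qquad u=\varphi\ \mbox{ on }\partial B_1
\end{equation}
has exactly one weak solution, and this solution is unbounded. In particular \eqref{hom} has no strong solution. All derivatives of $A$ grow at most polynomially. If $n=3$ one can take $m=10$.
\end{theorem}

The same conclusion holds on any domain with $\varphi=0$ and a smooth right hand side $\hat f(x)$; see Remark \ref{zero}. After multiplying $A$ by a constant, the two theorems give the following dichotomy.

\begin{corol}
Let $n\ge3$ and $\Lambda>1$, $\Lambda\ne\Lambda_n$. The following are equivalent.
\begin{description}
\item[i)] Problem \eqref{hom} has a strong solution for every $m$, every smooth $\varphi$, and every smooth symmetric $A(u)$ with eigenvalues in $[1,\Lambda]$.
\item[ii)] $\Lambda<\Lambda_n$.
\end{description}
\end{corol}

The three conditions on the eigenvalue ratio compare as follows (values are rounded).
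\begin{center}
\begin{tabular}{l|cccc}
&$n=3$&$n=4$&$n=5$&$n\to\infty$\\\hline
SG)&$3$&$2$&$1.67$&$1+2n^{-1}$\\
Koshelev's condition \eqref{kosh}&$9.90$&$4.79$&$3.49$&$1+2n^{-1/2}$\\
$\Lambda_n$&$19.13$&$11.37$&$9$&$1+2\sqrt2\,n^{-1/4}$
\end{tabular}
\end{center}

Singularities do not depend on the behavior of $A$ at infinity. They occur at the same threshold for systems that reduce to Laplace's equation when $|u|$ is large.

\begin{theorem}\label{compact}
Let $0<\kg<1$. In each of the following cases there are $m$, a polynomial map $\varphi$, and a symmetric $A(u)$ with $A-I\in C_c^\infty(\RR^m)$ and $\|A-I\|\le\kg$, with the stated property.
\begin{description}
\item[i)] If $n\ge3$ and $\kg>\kg_n$, then \eqref{hom} has a bounded weak solution that is not VMO.
\item[ii)] If $n\ge C\kg^{-8}$, where $C$ is an absolute constant, then \eqref{hom} has exactly one weak solution, and it is bounded and discontinuous.
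\end{description}
\end{theorem}

We next apply Theorem \ref{exist} to the model case of the degenerate and singular systems in \cite{Le}.

\begin{corol}\label{power}
Let $A=(1+|u|^2)^{k/2}A_1(x,u)$, where $k>-1$ and $A_1$ is $C^1$ and symmetric with eigenvalues in $[1,C_*]$. If
\[\frac{|k|}{k+2}+\Big(\frac{C_*-1}{C_*+1}\Big)^2<\kg_n^2,\]
then G) holds with some $\kg<\kg_n$ and with $P$ a multiple of $(1+|u|^2)^{k/2}u$. Thus Theorem \ref{exist} applies. For $n=3$ this is the case whenever SG) holds and $-0.7\le k\le2.5$.
\end{corol}

\begin{rem}
Symmetry is not needed in Theorem \ref{exist}. If $\langle A\xi,\xi\rangle\ge|\xi|^2$ and $\|A\|\le C_*$, then $\|C_*^{-2}A-I\|^2\le1-C_*^{-2}$. For $n\ge5$ this is less than $\kg_n^2$ when $C_*<1+\sqrt{n-1}/(n-2)$, which follows from SG).
\end{rem}

\begin{rem}
We record what is not claimed. Condition G) is global in $u$, so it does not cover SG) with an arbitrary scalar factor in front of $A$. Quadratic growth of $\hat f$ in $Du$ is excluded. The regularity statement fails in that case even for $A=I$, since $x/|x|$ solves $-\Delta u=u|Du|^2$. We do not decide existence at $\kg=\kg_n$, or the threshold for each fixed $m$. We also do not know whether part ii) of Theorem \ref{compact} holds in low dimensions.
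\end{rem}

\section{A weighted inequality for radial and angular derivatives}\label{ineq}

Write $r=|x|$, $\theta=x/r$, $\Pi=\theta\otimes\theta$ and $\Pi^\perp=I-\Pi$. For a field $G$ of $m\times n$ matrices, $\tau>0$ and $0<\alpha<1$, set
\[|G|_\tau^2=|G\Pi|^2+\tau|G\Pi^\perp|^2,\qquad \|G\|_{\tau,\alpha}^2=\int_{\RR^n}|G|_\tau^2\,|x|^{2-n-2\alpha}\,dx.\]
The structure of \eqref{e1} enters through one observation. For every $m\times m$ matrix $S$,
\begin{equation}\label{key}
|SG|_\tau\le\|S\|\,|G|_\tau\qquad\mbox{for all }\tau>0.
\end{equation}
Power weights are the classical tool of Cordes and Koshelev, whose estimate corresponds to $\tau=1$. The new point is that \eqref{key} leaves $\tau$ free, and that optimizing over $\tau$ gives the exact answer. The parameter plays the role of the scalings in the small gain theorems of robust control \cite{MT}.

Let $\mu_\ell=\ell(\ell+d)$ be the eigenvalues of the Laplacian on $S^{n-1}$, and put
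\begin{equation}\label{N}
N(\tau)=\sup_{\ell\ge1,\ \omega\in\RR}\frac{(\omega^2+\tau\mu_\ell)(\omega^2+d^2+\mu_\ell/\tau)}{(\omega^2+\mu_\ell)^2+d^2\omega^2}.
\end{equation}
Lemma \ref{const} shows that $1\le N(\tau)<\infty$ and $\min_\tau N(\tau)=\kg_n^{-2}$.

For $G\in L^2(\RR^n)$ let $\ccR G=Dv$, where $-\Delta v=\Div G$ and $Dv\in L^2(\RR^n)$. The operator $\ccR$ has norm $1$ in $L^2$.

\begin{theorem}\label{weight}
For $G\in L^2(\RR^n)$, $\tau>0$ and $0<\alpha<1$,
\[\|\ccR G\|_{\tau,\alpha}^2\le\Big(1+\frac{\alpha^2}\tau\Big)\Big(\frac{1+\alpha}{1-\alpha}\Big)^2N(\tau)\,\|G\|_{\tau,\alpha}^2.\]
\end{theorem}

\begin{proof}
We may treat each row of $G$ separately. By density and Fatou's lemma we may assume $G\in C_c^\infty(\RR^n\setminus\{0\})$, and we take for $v$ the Newtonian potential. Let $t=\log r$. Let $Y$ run through a real orthonormal basis of spherical harmonics, and let $\ell$ be the degree of $Y$ and $\mu=\mu_\ell$. Define
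\[v_Y(t)=\int_{S^{n-1}}vY,\qquad g_Y(t)=\int_{S^{n-1}}r(G\cdot\theta)Y,\qquad h_Y(t)=\frac1{\sqrt\mu}\int_{S^{n-1}}rG\cdot\nabla_\theta Y,\]
with $h_Y=0$ if $\ell=0$. By Parseval's identity and Bessel's inequality,
\begin{align*}
\|Dv\|_{\tau,\alpha}^2&=\sum_Y\int e^{-2\alpha t}\big((v_Y')^2+\tau\mu v_Y^2\big)\,dt,\\
\|G\|_{\tau,\alpha}^2&\ge\sum_Y\int e^{-2\alpha t}\big(g_Y^2+\tau h_Y^2\big)\,dt.
\end{align*}
The equation for $v$ becomes
\[v_Y''+dv_Y'-\mu v_Y=\sqrt\mu\,h_Y-g_Y'-dg_Y.\]

If $\ell=0$, then $e^{dt}(v_Y'+g_Y)$ is constant and vanishes near $t=-\infty$. So $v_Y'=-g_Y$, which is sufficient since $N(\tau)\ge1$.

Let $\ell\ge1$. Then $v_Y$ is a multiple of $e^{\ell t}$ near $-\infty$ and of $e^{-(\ell+d)t}$ near $+\infty$. Hence the transform $\hat v(\gamma)=\int e^{-\gamma t}v_Y\,dt$ is defined for $\gamma=\alpha+i\omega$, and
\[(\gamma^2+d\gamma-\mu)\hat v=\sqrt\mu\,\hat h-(\gamma+d)\hat g.\]
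Since $\gamma^2+d\gamma-\mu=(\gamma-\ell)(\gamma+\ell+d)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{symbol}
(|\gamma|^2+\tau\mu)|\hat v|^2\le\frac{(|\gamma|^2+\tau\mu)(|\gamma+d|^2+\mu/\tau)}{|\gamma-\ell|^2\,|\gamma+\ell+d|^2}\big(|\hat g|^2+\tau|\hat h|^2\big).
\end{equation}
For $\gamma=i\omega$ this quotient is the one in \eqref{N}. Because $\ell,d,\mu\ge1$, we have
\begin{align*}
|\gamma|^2+\tau\mu&\le(1+\alpha^2/\tau)(\omega^2+\tau\mu),&|\gamma+d|&\le(1+\alpha)|i\omega+d|,\\
|\gamma-\ell|&\ge(1-\alpha)|i\omega-\ell|,&|\gamma+\ell+d|&\ge|i\omega+\ell+d|.
\end{align*}
Insert these bounds in \eqref{symbol}, apply Plancherel's theorem, and sum over $Y$.
\end{proof}

\section{The main technical theorem}\label{tech}

In this section we consider linear systems
\begin{equation}\label{lin}
\Div(B(x)Dw)=0,\qquad\|B(x)-I\|\le\kg<1,
\end{equation}
where $B$ is a measurable $m\times m$ matrix.

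\begin{theorem}\label{linear}
\ \begin{description}
\item[i)] If $\kg<\kg_n$, there are $\alpha\in(0,1)$ and $C$, depending only on $n$ and $\kg$, such that every $W^{1,2}$ solution of \eqref{lin} in a ball $B_R$ satisfies, for concentric balls,
\begin{equation}\label{decay}
\int_{B_\rho}|Dw|^2\,dx\le C\Big(\frac\rho R\Big)^{n-2+2\alpha}\int_{B_R}|Dw|^2\,dx,\qquad0<\rho\le R.
\end{equation}
\item[ii)] If $\kg>\kg_n$, then for some $m$ there is a symmetric $B$ for which \eqref{lin} has a bounded discontinuous weak solution.
\end{description}
\end{theorem}

\begin{proof}[Proof of part i)]
By Theorem \ref{weight} and Lemma \ref{const} we can fix $\tau$, and then a small $\alpha$, so that $\kg\|\ccR G\|_{\tau,\alpha}\le c\|G\|_{\tau,\alpha}$ with $c<1$.

We may assume that the ball is $B_1$ and that $w$ has mean zero. Extend $B$ by $I$ outside $B_1$. Take $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and let $\psi$ be the Newtonian potential with $\Delta\psi=BDw\,D\eta$. Then
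\[\Div(BD(\eta w))=\Div E,\qquad E=Bw\otimes D\eta+D\psi.\]
The field $E$ is harmonic in $B_{1/2}$, and $\|E\|_{L^2(\RR^n)}\le C\|Dw\|_{L^2(B_1)}$ by the Poincar\'e and Sobolev inequalities. The weight $|x|^{2-n-2\alpha}$ is integrable near $0$ and bounded elsewhere. Therefore $\|E\|_{\tau,\alpha}\le C\|Dw\|_{L^2(B_1)}$.

The field $D(\eta w)$ is a fixed point of the map
\[Z\mapsto\ccR\big((B-I)Z-E\big).\]
This map is a contraction in $L^2$, so its iterates starting from $Z=0$ converge to $D(\eta w)$. By \eqref{key} it is also a contraction for $\|\cdot\|_{\tau,\alpha}$, with constant $c$. Hence $\|D(\eta w)\|_{\tau,\alpha}\le C\|Dw\|_{L^2(B_1)}$, and \eqref{decay} follows.
\end{proof}

Part ii) and all our examples are built from separated solutions. Solutions that spiral in $\log|x|$ have been used for other systems by Frehse \cite{Fr} and Mooney \cite{Mo}.

Let $\Phi_\ell$ be the vector whose entries form a real orthonormal basis of the spherical harmonics of degree $\ell$, rescaled so that $|\Phi_\ell|\equiv1$. We take $\Phi_0=1$ and $\Phi_1=\theta$. There is an orthogonal representation $\varrho_\ell$ of $O(n)$ with $\Phi_\ell(Q\theta)=\varrho_\ell(Q)\Phi_\ell(\theta)$. By this invariance,
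\begin{equation}\label{eigen}
\Phi_\ell^T\nabla_\theta\Phi_\ell=0,\qquad(\nabla_\theta\Phi_\ell)^T\nabla_\theta\Phi_\ell=\frac{\mu_\ell}{n-1}\Pi^\perp.
\end{equation}

A {\em mode} consists of a degree $\ell\ge0$ and complex numbers $\gamma,a,g,h$, with $h=0$ if $\ell=0$, such that
\begin{equation}\label{mode}
(\gamma^2+d\gamma-\mu_\ell)a=\sqrt{\mu_\ell}\,h-(\gamma+d)g.
\end{equation}
Equation \eqref{mode} says that, away from the origin,
\begin{equation}\label{divfree}
\Div\Big(D(ar^\gamma\Phi_\ell)+r^{\gamma-1}\big(g\,\Phi_\ell\otimes\theta+h\mu_\ell^{-1/2}\nabla_\theta\Phi_\ell\big)\Big)=0.
\end{equation}
We regard complex vectors as real vectors of twice the length, except that a mode with real $\gamma,a,g,h$ is kept real valued. For any $\ell,\gamma,a$, the choice $g=-\gamma a$, $h=-\sqrt{\mu_\ell}\,a$ gives a mode. Its flux in \eqref{divfree} is zero, and we call it {\em passive}.

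A finite family of modes is {\em $\kg$-admissible} if all the $\gamma_j$ have the same real part $-\beta$, with $0\le\beta<d/2$, and
\begin{equation}\label{adm}
\sum_j|g_j|^2<\kg^2\sum_j|\gamma_ja_j|^2,\qquad\sum_j|h_j|^2<\kg^2\sum_j\mu_{\ell_j}|a_j|^2.
\end{equation}

\begin{lemma}\label{coef}
Given a $\kg$-admissible family, let $v=(a_jr^{\gamma_j}\Phi_{\ell_j})_j$, and let $\omega_1,\dots,\omega_J$ be the distinct nonzero imaginary parts of the $\gamma_j$. There is a smooth symmetric matrix function $\ccA(\theta,\zeta)$ on $S^{n-1}\times(S^1)^J$, with $\|\ccA-I\|\le\kg$, such that $v\in W^{1,2}_{loc}(\RR^n)$ is a weak solution of
\[\Div(B_0Dv)=0,\qquad B_0(x)=\ccA(\theta,r^{i\omega_1},\dots,r^{i\omega_J}).\]
\end{lemma}

\begin{proof}
Let $Z(\theta,\zeta)$ and $G(\theta,\zeta)$ be the real matrices with $n$ columns obtained by stacking the blocks
\[\zeta_{(j)}a_j\big(\gamma_j\Phi_{\ell_j}\otimes\theta+\nabla_\theta\Phi_{\ell_j}\big),\qquad
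\zeta_{(j)}\big(g_j\Phi_{\ell_j}\otimes\theta+h_j\mu_{\ell_j}^{-1/2}\nabla_\theta\Phi_{\ell_j}\big).\]
Here $\zeta_{(j)}=\zeta_i$ if $\operatorname{Im}\gamma_j=\omega_i$, and $\zeta_{(j)}=1$ if $\gamma_j$ is real. By \eqref{eigen}, each of $Z^TZ$, $Z^TG$, $G^TG$ is a combination of $\Pi$ and $\Pi^\perp$ with constant coefficients. So $Z^TG$ is symmetric. Moreover,
\[\kg^2Z^TZ-G^TG=\sum_j\big(\kg^2|\gamma_ja_j|^2-|g_j|^2\big)\Pi+\frac1{n-1}\sum_j\big(\kg^2\mu_{\ell_j}|a_j|^2-|h_j|^2\big)\Pi^\perp\]
is positive definite by \eqref{adm}. Lemma \ref{alg} gives a smooth symmetric $\ccA$ with $\|\ccA-I\|\le\kg$ and $\ccA Z=Z+G$.

At $\zeta_i=r^{i\omega_i}$ we have $Dv=r^{-1-\beta}Z$. Thus $B_0Dv=r^{-1-\beta}(Z+G)$, which is divergence free away from $0$ by \eqref{divfree}. Since $\beta<d/2$, both $Dv$ and $B_0Dv$ are in $L^2_{loc}$. The origin has zero capacity, so the equation holds in all of $\RR^n$.
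\end{proof}

The next lemma shows that nothing was lost in using the norms $|\cdot|_\tau$. It is a separation argument of the kind known as the S-procedure \cite{MT}.

\begin{lemma}\label{sep}
If $\kg>\kg_n$, there is a $\kg$-admissible family with $\beta=0$ and all $\ell_j\ge1$. For $n=3,4$ a single mode of degree $1$ suffices.
\end{lemma}

\begin{proof}
For $\ell\ge1$ and $\gamma=i\omega$, any $g,h\in\mathbb{C}$ determine a mode through \eqref{mode}. Associate with it the vector
\[V=\big(\kg^2|\gamma a|^2-|g|^2,\ \kg^2\mu_\ell|a|^2-|h|^2\big)\in\RR^2.\]
Finite sums of such vectors form a convex cone. We must show that it meets $(0,\infty)^2$.

Suppose not. Then there are $p,q\ge0$, not both zero, with $pV_1+qV_2\le0$ for all these modes. A mode with $g=0$ and $h=\omega=1$ has $V_1>0$, so $q\ne0$. A mode with $g=1$ and $h=0$ has $V_2>0$, so $p\ne0$. With $\tau=q/p$ we obtain
\[\kg^2(\omega^2+\tau\mu_\ell)|a|^2\le|g|^2+\tau|h|^2\qquad\mbox{for all }\ell\ge1,\ \omega,\ g,\ h.\]
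Choose $g,h$ to give equality in the Cauchy--Schwarz inequality applied to the right side of \eqref{mode}. This yields $\kg^2N(\tau)\le1$, which contradicts $N(\tau)\ge\kg_n^{-2}$.

For $n=3,4$, let $z$ attain the minimum in \eqref{kn}; we have $z>0$ by the proof of Lemma \ref{const}. Take $\ell=1$, $a=1$ and $\gamma=i\sqrt{\mu_1z}$. Then \eqref{kn} reads $|\gamma^2+d\gamma-\mu_1|=\kg_n(\mu_1+|\gamma||\gamma+d|)$. So \eqref{mode} has a solution with $|g|=\kg_n|\gamma|$ and $|h|=\kg_n\sqrt{\mu_1}$, and \eqref{adm} holds.
\end{proof}

\begin{proof}[Proof of part ii) of Theorem \ref{linear}]
Apply Lemma \ref{coef} to the family of Lemma \ref{sep}. The solution $v$ is bounded. It has mean zero on each sphere about the origin, and $|v|$ is a positive constant. So $v$ is discontinuous at $0$.
\end{proof}

\section{Proof of the main results}\label{proofs}

We first extend the H\"older estimate up to the boundary. Since the system is isotropic, this can be done by reflection with no loss in $\kg$.

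\begin{lemma}\label{holder}
Let $\|B(x)-I\|\le\kg<\kg_n$, and let $\Psi$ be Lipschitz on $\bar\Og$. Let $W\in\Psi+W^{1,2}_0(\Og)$ satisfy
\[-\Div(BDW)=F,\qquad|F|\le C_0(1+|W|+|DW|).\]
Then $\|W\|_{C^{\alpha/2}(\bar\Og)}\le C(1+\|W\|_{W^{1,2}(\Og)})$. Here $\alpha$ is as in Theorem \ref{linear}, and $C$ depends only on $n,m,\kg,\Og,C_0$ and the Lipschitz norm of $\Psi$.
\end{lemma}

\begin{proof}
Let $w=W-\Psi$ and $\delta>0$. Near a boundary point, flatten $\partial\Og$ by a diffeomorphism whose differential at that point is orthogonal. In the new coordinates $BDw$ is multiplied on the right by an $n\times n$ matrix that is as close to $I$ as we wish in a small neighborhood. Extend $w$ and $F$ oddly and $B$ evenly across the flat boundary. Extend the remaining part of the flux with odd tangential columns and even normal column. In a ball of radius depending on $\delta$ and $\Og$ we obtain
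\[-\Div(BDw+E)=F,\qquad|E|\le\delta|Dw|+C,\qquad|F|\le C(1+|w|+|Dw|),\]
and still $\|B-I\|\le\kg$. The same relations hold directly in interior balls.

Let $B_R$, $R\le1$, be any ball inside such a ball, and put $\phi(\rho)=\int_{B_\rho}(|Dw|^2+|w|^2)$. Let $w_1$ solve \eqref{lin} in $B_R$ with $w_1=w$ on $\partial B_R$. Testing with $w-w_1$ and using Poincar\'e's inequality,
\[\|w-w_1\|_{W^{1,2}(B_R)}^2\le C(\delta^2+R^2)\phi(R)+CR^n.\]
The function $w_1$ satisfies \eqref{decay} in every ball contained in $B_R$. By Morrey's growth theorem,
\[\sup_{B_{R/2}}|w_1|^2\le CR^{-n}\int_{B_R}(|w_1|^2+R^2|Dw_1|^2).\]
Combining these estimates, we find for $\rho\le R$ that
\[\phi(\rho)\le C\big[(\rho/R)^{n-2+2\alpha}+\delta^2+R^2\big]\phi(R)+CR^n.\]
For small $\delta$ and $R$, the standard iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} gives $\phi(\rho)\le C\rho^{n-2+\alpha}(1+\|w\|^2_{W^{1,2}})$. Morrey's theorem and a covering of $\bar\Og$ finish the proof.
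\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
In terms of $W=P(u)$ and $\Psi=P(\varphi)$, problem \eqref{e1} is the case $t=1$ of
\begin{equation}\label{fam}
-\Div(B(x,W)DW)=tF(x,W,DW),\qquad W=t\Psi\mbox{ on }\partial\Og,\qquad t\in[0,1].
\end{equation}
Here $B=AP_u^{-1}$ is $C^1$ with $\|B-I\|\le\kg$, and $F$ is continuous with $|F|\le C_0(1+|W|+|DW|)$.

Let $W$ be a weak solution. By Lemma \ref{holder}, $W$ and hence $B(x,W(x))$ are H\"older continuous on $\bar\Og$. We now use the $W^{1,p}$ and Schauder estimates for linear systems with H\"older coefficients \cite[Chapters 5 and 7]{GMa}. If $DW\in L^p$ with $p<n$, then $F\in L^p$, and so $DW\in L^{np/(n-p)}$. After finitely many steps $F\in L^p$ for some $p>n$, and then $W\in C^{1,\alpha'}(\bar\Og)$ for some $\alpha'>0$. Its norm is bounded in terms of the data and $\|W\|_{W^{1,2}}$, uniformly in $t$. The coefficients are now Lipschitz, so $W\in W^{2,2}_{loc}$. For $t=1$ this shows that $u=P^{-1}(W)$ is a strong solution in $C^1(\bar\Og)$.

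Assume S). Testing \eqref{fam} with $W-t\Psi$ gives
\[(1-\kg)\|DW\|_{L^2}^2\le c_1\|DW\|_{L^2}^2+c_2\|W\|_{L^2}^2+C(1+\|W\|_{W^{1,2}}).\]
Since $\|W\|_{L^2}\le\lambda_1^{-1/2}\|DW\|_{L^2}+C$, all solutions of \eqref{fam} are uniformly bounded in $W^{1,2}$, and hence in $C^1(\bar\Og)$.

For $V\in C^1(\bar\Og)$ let $T(V)$ solve the linear problem $-\Div(B(x,V)DW)=F(x,V,DV)$, $W=\Psi$ on $\partial\Og$. By the linear estimates, $T$ is continuous and compact on $C^1(\bar\Og)$. The fixed points of $tT$ solve \eqref{fam}, so they are uniformly bounded. The Leray--Schauder theorem \cite[Theorem 11.3]{GT} gives a fixed point of $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
Write $A_1=\frac{C_*+1}2(I+S)$, where $\|S\|\le\kg_0:=\frac{C_*-1}{C_*+1}$. Let
\[P(u)=\frac{C_*+1}{2\min\{1,1+k\}}(1+|u|^2)^{k/2}u.\]
This is a diffeomorphism because $k>-1$. We have $AP_u^{-1}=(I+S)M$, where $M$ is symmetric with eigenvalues in $[\rho,1]$, and $e:=\frac{1-\rho}{1+\rho}=\frac{|k|}{k+2}$. Since $(1-s)^2\le e(1-s^2)$ for $s\in[\rho,1]$, every unit vector $\xi$ satisfies
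\[|(I+S)M\xi-\xi|\le\sqrt e\,\sqrt{1-|M\xi|^2}+\kg_0|M\xi|\le\sqrt{e+\kg_0^2}.\]
For the last assertion, SG) gives $\kg_0^2<1/4$, the range of $k$ gives $e<0.56$, and $\kg_3^2>0.81$.
\end{proof}

To exclude strong solutions we show that a singular solution is the only one. We use Hardy's inequality, in the spirit of the high dimensional example in \cite{GM}.

\begin{lemma}\label{hardy}
Let $B,B_0$ be bounded measurable matrices with $\|B-I\|\le\kg<1$. Let $v,v_0\in W^{1,2}(\Og)$ have the same trace, and let $\Div(BDv)=\Div(B_0Dv_0)$. If
\[|(B-B_0)Dv_0|\le\delta\,\frac{|v-v_0|}{|x|}\quad\mbox{a.e.},\qquad2\delta<(1-\kg)(n-2),\]
then $v=v_0$.
\end{lemma}

\begin{proof}
Test with $w=v-v_0$. This gives $(1-\kg)\|Dw\|_{L^2}\le\delta\|w/|x|\|_{L^2}\le\frac{2\delta}{n-2}\|Dw\|_{L^2}$.
\end{proof}

The difficulty is to make $\delta$ small in low dimensions. We add to the singular solution a radial component $s_0$ that grows very slowly, so that it is much larger than $|x||Dv_0|$. The singular coefficients are switched on by this component. A competing solution could switch them off only by moving far from $s_0$, and Hardy's inequality forbids this.

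\begin{proof}[Proof of Theorem \ref{nonexist}]
{\em Step 1: the linear solution.} Start from the family of Lemma \ref{sep}. Fix $\eg>0$ so small that the first inequality in \eqref{adm} still holds with $\eg^2$ added to its left side. For small $\beta>0$, replace each $\gamma_j$ by $\gamma_j-\beta$, keep $a_j$ and $h_j$, and redefine $g_j$ by \eqref{mode}. The new $g_j$ depend continuously on $\beta$. Add the real passive mode with $\ell=0$, $\gamma=-\beta$ and $a=\eg/\beta$, for which $g=\eg$.

The resulting family is $\kg$-admissible for all small $\beta$. Lemma \ref{coef} gives a symmetric $B_0(x)$ and a solution $v_0=(s_0,U_0)$ with
\begin{equation}\label{clock}
s_0(x)=\frac\eg\beta|x|^{-\beta},\qquad|Dv_0|\le C_1|x|^{-1-\beta},
\end{equation}
where $C_1$ does not depend on $\beta$. Fix $\beta$ so small that $4C_1\beta/\eg<(1-\kg)(n-2)$.

{\em Step 2: the system.} The unknown is $u=(y,v)$, where $y\in\RR^n$ and $v=(s,U)$. Let $\chi:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Define
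\[A(u)=\begin{pmatrix}I_n&0\\0&B(y,s)\end{pmatrix},\qquad B(y,s)=I+\chi\Big(\frac s{s_0(y)}\Big)\big(B_0(y)-I\big),\]
with $B(0,s)=I$. Because $s_0(y)\to\infty$ as $y\to0$, we have $B=I$ in a neighborhood of every point $(0,s)$. So $A$ is smooth and symmetric on $\RR^m$, and $\|A-I\|\le\kg$. Where $\chi\ne0$ we have $|y|^{-1}\le Cs^{1/\beta}$, and $|D^jB_0(y)|\le C_j|y|^{-j}$. Hence the derivatives of $A$ grow at most polynomially.

The map $u_0=(x,v_0)$ is an unbounded weak solution of $\Div(A(u)Du)=0$. Its trace on $\partial B_1$ is that of a polynomial map $\varphi$. For $n=3$ it has $3+1+6=10$ components.

{\em Step 3: uniqueness.} Let $u=(y,v)$ be any weak solution of \eqref{hom}. Then $y$ is harmonic with trace $x$, so $y=x$. Thus $v$ solves $\Div(BDv)=0$ with $B=B(x,s(x))$.

At points where $s\ge s_0/2$ we have $B=B_0$. At the other points $|v-v_0|\ge s_0/2$ and $\|B-B_0\|\le1$. By \eqref{clock}, in both cases
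\[|(B-B_0)Dv_0|\le\frac{2C_1\beta}\eg\,\frac{|v-v_0|}{|x|}.\]
Lemma \ref{hardy} and the choice of $\beta$ give $v=v_0$.
\end{proof}

\begin{rem}\label{zero}
The example can be given zero boundary values on any $\Og$, as in \cite{Le}. After a translation and a dilation, $\Og$ contains the closed ball $\bar B_4$ about $0$. Let $\eta_j\in C_c^\infty(B_{j+1})$, $j=1,2,3$, take values in $[0,1]$ and equal $1$ on $B_j$. Multiply $\chi$ by $\eta_1(y)$ in the definition of $A$, and replace $u_0$ by $(\eta_3x,\eta_2v_0)$. Then $\hat f(x):=-\Div(A(u_0)Du_0)$ vanishes on $B_1$ and belongs to $C_c^\infty(\Og)$. Any weak solution $u$ with $\varphi=0$ has $y=\eta_3x$. Therefore $(A(u)-A(u_0))Du_0$ vanishes outside $B_2$, and inside $B_2$ it obeys the bound of Step 3. So again $u=u_0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{compact}]
i) To the family of Lemma \ref{sep} add the passive modes
\[y_0=\eg\theta,\qquad p_{0,j}=\eg r^{i\omega_j}\quad(j=1,\dots,J).\]
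For small $\eg$ the family remains $\kg$-admissible. Let $u_0$ and $\ccA$ be given by Lemma \ref{coef}, and denote by $y,p_j$ the coordinates of $\RR^m$ that correspond to the new modes. The closure of the range of $u_0$ is a compact subset of the open set where $y$ and all $p_j$ are nonzero. Take a smooth $\chi$ with values in $[0,1]$, compactly supported in this open set and equal to $1$ on the range of $u_0$. Set
\begin{equation}\label{Acomp}
A(u)=I+\chi(u)\Big[\ccA\Big(\frac y{|y|},\frac{p_1}{|p_1|},\dots,\frac{p_J}{|p_J|}\Big)-I\Big].
\end{equation}
Then $A(u_0(x))=B_0(x)$, so $u_0$ is a bounded weak solution with polynomial trace. It is not VMO because one of its components is $\eg x/|x|$.

ii) After enlarging $C$ we may assume $\kg\le1/2$. Let $b=3/\kg$ and $L=\lceil72\kg^{-4}\rceil$, and take $C$ so large that $L\le d$. We use three modes:
\begin{itemize}
\item $y_0=\theta$, with $g=(n-1)/d\le2$ and $h=0$;
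\item the passive mode $p_0=L^{-1}r^{iL}$, for which $|g|=1$ and $h=0$;
\item $z_0=bL^{-1}r^{iL}\Phi_L$, with $g=0$ and $h$ determined by \eqref{mode}.
\end{itemize}
For the third mode, $|\gamma^2+d\gamma-\mu_L|=|iL-L|\,|iL+L+d|\le2\mu_L$. Hence
\[|h|^2\le4\mu_Lb^2L^{-2}\le8b^2d/L\le\kg^2d<\kg^2\mu_1.\]
Also $\sum|g_j|^2\le5<\kg^2b^2$. So the family is $\kg$-admissible, with $J=1$. For $u_0=(y_0,p_0,z_0)$ we have
\[|x|^2|Du_0|^2=n+2b^2+b^2d/L\le2n.\]

Next we bound the Lipschitz constant of $\ccA$ independently of $n$. Let $Q$ be a rotation through an angle $\psi\ge0$ in a two dimensional plane, and let $\phi\in\RR$. When $(\theta,\zeta)$ is replaced by $(Q\theta,e^{i\phi}\zeta)$, the matrices $Z,G$ of Lemma \ref{coef} become $OZQ^T$ and $OGQ^T$, where
\[O=Q\oplus e^{i\phi}\oplus e^{i\phi}\varrho_L(Q).\]
By formula \eqref{Aform}, $\ccA$ becomes $O\ccA O^T$. The eigenvalues of $\varrho_L(Q)$ are of the form $e^{ij\psi}$ with $|j|\le L$, so $\|O-I\|\le L\psi+|\phi|$. Consequently
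\[\|\ccA(\theta',\zeta')-\ccA(\theta,\zeta)\|\le\pi\big(L|\theta'-\theta|+|\zeta'-\zeta|\big).\]

Define $A$ by \eqref{Acomp} with $\chi(y,p,z)=\chi_0(|y|)\chi_0(L|p|)\chi_0(L|z|/b)$. Here $\chi_0\in C_c^\infty(0,\infty)$ is a fixed function with $0\le\chi_0\le1=\chi_0(1)$. Since
\[\Big|\frac y{|y|}-y_0\Big|\le2|y-y_0|,\qquad\Big|\frac p{|p|}-Lp_0\Big|\le2L|p-p_0|,\]
there is an absolute constant $C_2$ such that $\|A(u)-A(u_0(x))\|\le C_2L|u-u_0(x)|$ for all $u\in\RR^m$. If $u$ is a weak solution of \eqref{hom} with the trace of $u_0$, then the pointwise hypothesis of Lemma \ref{hardy} holds with $\delta=C_2L\sqrt{2n}$. For $n\ge C\kg^{-8}$ with $C$ large we have $2\delta<(n-2)/2$, and therefore $u=u_0$.
\end{proof}

\section{Appendix}\label{app}

\begin{lemma}\label{const}
The function $N$ in \eqref{N} satisfies $1\le N(\tau)<\infty$ and $\min_{\tau>0}N(\tau)=\kg_n^{-2}$.
\end{lemma}

\begin{proof}
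Put $z=\omega^2/\mu_\ell$, $e=d^2/\mu_\ell$ and $q=(1-\tau)^2/\tau$. The quotient in \eqref{N} equals
\[\frac{(z+\tau)(z+e+1/\tau)}{(1+z)^2+ez}=1+\frac{qz+\tau e}{(1+z)^2+ez}.\]
We have $e=\sigma^2$ for $\ell=1$, and $e$ decreases to $0$ as $\ell\to\infty$. Clearly $1\le N(\tau)\le1+q/4+\tau\sigma^2$. The inequality $qz+\tau e\le c((1+z)^2+ez)$ is affine in $e$, so it suffices to check it at $e=0$ and $e=\sigma^2$. Thus $N(\tau)\le1+c$ if and only if
\begin{equation}\label{two}
q\le4c\qquad\mbox{and}\qquad qz+\tau\sigma^2\le c\big((1+z)^2+\sigma^2z\big)\ \mbox{ for all }z\ge0.
\end{equation}

{\em The case $n\ge5$.} Here $\sigma^2\ge2$. Let $\tau_*=1/(1+2\sigma)$ and $c=\tau_*\sigma^2$, so that $q(\tau_*)=4c$. For $\tau=\tau_*$ the second inequality in \eqref{two} reads $4z+1\le(1+z)^2+\sigma^2z$, which is true. Conversely, \eqref{two} shows that $N(\tau)-1\ge\max\{q/4,\tau\sigma^2\}$. This is at least $c$, since $q$ decreases on $(0,\tau_*]$. Hence
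\[\min N=1+\frac{\sigma^2}{1+2\sigma}=\frac{(1+\sigma)^2}{1+2\sigma}.\]

{\em The case $n=3,4$.} Now let $e=\sigma^2\in\{1/2,4/3\}$. Consider the equation
\[\big(\sqrt{1+e/z}-1\big)^2(1-z^2)=e(2+e+2z),\qquad0<z<1.\]
The left side decreases from $\infty$ to $0$ and the right side increases, so there is a unique root $z_*$. At $z=1-e/2$ the right side is $4e$, while the left side is at most $(\sqrt5-1)^2e<4e$. Therefore $2+e+2z_*<4$.

Let $\tau_*=\sqrt{z_*/(z_*+e)}$, $q_*=q(\tau_*)$ and $c=q_*/(2+e+2z_*)$. Then $q_*\le4c$. The equation for $z_*$ says that $c(1-z_*^2)=\tau_*e$, and so
\[c\big((1+z)^2+ez\big)-q_*z-\tau_*e=c(z-z_*)^2.\]
Thus $N(\tau_*)=1+c$, and this value is attained at $\ell=1$, $z=z_*$.

On the other hand, for all $z$ and $\tau$,
\[(z+\tau)(z+e+1/\tau)\ge\big(1+\sqrt{z(z+e)}\big)^2,\]
with equality at $(z_*,\tau_*)$. It follows that for every $\tau$
\[N(\tau)\ge\sup_{z\ge0}\frac{(1+\sqrt{z(z+e)})^2}{(1+z)^2+ez}\ge N(\tau_*).\]
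Taking $\tau=\tau_*$ shows that the supremum equals $N(\tau_*)$ and is attained at $z_*$. This is \eqref{kn}.
\end{proof}

Numerically, $z_*\approx0.1323$ and $\kg_3\approx0.9007$ for $n=3$, while $z_*\approx0.1424$ and $\kg_4\approx0.8384$ for $n=4$.

The last lemma recovers a coefficient matrix from a gradient and a flux. It is a matrix version of the rank one construction in \cite{DG,So}.

\begin{lemma}\label{alg}
Let $Z,G$ be real $m\times n$ matrices such that $Z^TG$ is symmetric and $\kg^2Z^TZ-G^TG$ is positive definite. Put $H=G+\kg Z$. Then $Z^TH$ is symmetric and positive definite, and
\begin{equation}\label{Aform}
\ccA=(1-\kg)I+H(Z^TH)^{-1}H^T
\end{equation}
is symmetric, with $\ccA Z=Z+G$ and $\|\ccA-I\|\le\kg$.
\end{lemma}

\begin{proof}
The matrix $M=Z^TH$ is symmetric, and
\[2\kg M-H^TH=\kg^2Z^TZ-G^TG>0.\]
Hence $M>0$ and $\|HM^{-1/2}\|^2\le2\kg$. This gives $0\le HM^{-1}H^T\le2\kg I$, and so $\|\ccA-I\|\le\kg$. Finally, $H^TZ=M$, so $\ccA Z=(1-\kg)Z+H=Z+G$.
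\end{proof}

\end{document}
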